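\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\bp}{b^+_2}
\newcommand{\db}{\bar\partial}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\pc}{PC}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Reeb links and strong fillings: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Zehmisch. For every contact form on a strongly fillable contact $3$-manifold, minus the first Chern class is dual to a sum of closed Reeb orbits. The sum can be taken non-empty if this class is non-zero, or if the filling is exact with non-trivial canonical bundle. Integration by parts turns Seiberg--Witten solutions into holomorphic integral cycles, and suitable slices of these cycles converge to Reeb orbits. The proof uses neither Taubes' existence theorem for holomorphic curves, nor compactness theory for such curves, nor Floer homology.
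\end{abstract}

\maketitle
\tableofcontents

\section{Definitions and main results}

We begin by fixing terminology.
\smallskip\\
{\bf Contact forms.}
Let $M$ be a closed $3$-manifold, not necessarily connected, with a co-oriented contact structure $\xi_+$. We write $\pc(\xi_+)$ for the set of contact forms defining $\xi_+$ with its co-orientation. Any $\lambda\in\pc(\xi_+)$ orients $M$ by $\lambda\wedge d\lambda$ and the contact planes by $d\lambda$. This determines the class $c_1(\xi_+)\in H^2(M;\Z)$.
\smallskip\\
{\bf Reeb links.}
The Reeb vector field $R$ of $\lambda$ is given by $\iota_Rd\lambda=0$ and $\lambda(R)=1$. A \emph{$\lambda$-Reeb link} is a non-empty finite sum $\sum m_i\gamma_i$, where the $\gamma_i$ are embedded closed orbits of $R$, oriented by $R$, and the multiplicities $m_i$ are positive integers.
\smallskip\\
{\bf Strong fillings.}
A compact symplectic $4$-manifold $(W,\omega)$ is a \emph{strong convex filling} of $(M,\xi_+)$ if $\partial W=M$ as oriented manifolds and $\omega|_M=d\lambda_0$ for some $\lambda_0\in\pc(\xi_+)$. For a \emph{strong concave filling} the boundary orientation is the opposite one. The canonical bundle $K=\Lambda^{2,0}$ of a compatible almost complex structure has $c_1(K)=-c_1(W,\omega)$. Since $TW|_M\cong\xi_+\oplus\underline{\C}$, we have
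\begin{equation}\label{restr}
c_1(K)|_M=-c_1(\xi_+).
\end{equation}

We prove the following results, which are Theorems 1.1 and 1.2 of \cite{Z}. The second includes the refinement stated in \cite[Remark 1.3]{Z}.

\begin{thm}[Zehmisch]\label{main1}
Suppose that $(M,\xi_+)$ has a strong convex filling and that $c_1(\xi_+)\neq0$. Then every $\lambda\in\pc(\xi_+)$ has a Reeb link Poincar\'e dual to $-c_1(\xi_+)$.
\end{thm}

\begin{thm}[Zehmisch]\label{main2}
Suppose that $(M,\xi_+)$ has a strong convex filling $(W,\omega)$ with $\omega$ exact and $c_1(W,\omega)\neq0$. Then every $\lambda\in\pc(\xi_+)$ has a Reeb link Poincar\'e dual to $-c_1(\xi_+)$, and in particular a closed Reeb orbit.
\end{thm}

\begin{rem}
All classes are integral, and torsion classes are allowed. The definition of a Reeb link in \cite{Z} does not mention multiplicities. They are implicit in the proof given there, because the circles found in \cite{Chen} may cover an orbit several times. Section~\ref{lens} shows that Theorem~\ref{main1} would be false without them. The applications in \cite{Z} to Brieskorn spheres and lens spaces are not affected.
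\end{rem}

The original proof reduces both theorems to a theorem of Chen \cite{Chen} on hypersurfaces in closed symplectic $4$-manifolds. Chen starts from Taubes' theorem ``SW$\Rightarrow$Gr'' \cite{T96}, which provides embedded holomorphic curves in the canonical class. He stretches the neck, bounds the genus of the curves, extracts annuli by a combinatorial argument, and proves that the annuli converge. The proof of Taubes' theorem in turn needs fine pointwise estimates, a local comparison with vortices, and a regularity theory for the limit.

Taubes later proved the Weinstein conjecture for all closed $3$-manifolds \cite{T07}; see \cite{H} for the present state of the subject. This covers the existence of an orbit in both theorems. The homology class can be recovered from his isomorphism between embedded contact homology and monopole Floer cohomology \cite{T10}, using the contact invariant and charge conjugation. That route adds Floer theory to a similar analysis of the Seiberg--Witten equations.

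The proof below uses none of these results. Apart from textbook analysis it has two ingredients, which we now state.

Let $(X,\omega)$ be a closed symplectic $4$-manifold with a compatible almost complex structure $J$ and metric $\omega(\cdot,J\cdot)$. For a $2$-form $\zeta$ define the function $\Lambda\zeta$ by $\zeta\wedge\omega=(\Lambda\zeta)\,\omega^2/2$. Given $r>0$, consider the equations
\begin{equation}\label{sw}
\db\alpha+\db^*\beta=0,\qquad
F^{0,2}=r\bar\alpha\beta,\qquad
i\Lambda F=r\big(1-|\alpha|^2+|\beta|^2\big).
\end{equation}
The unknowns are a unitary connection $\nabla=\partial+\db$ on $K$, with curvature $F$, a section $\alpha$ of $K$, and a $K$-valued $(0,2)$-form $\beta$.

\begin{thm}[Taubes \cite{T94}, Witten \cite{Wi}]\label{swthm}
If $X$ is connected and $\bp(X)>1$, then \eqref{sw} has a smooth solution for every compatible $J$ and every $r>0$.
\end{thm}

This is the basic non-vanishing theorem for symplectic $4$-manifolds; see \cite{D} or \cite[Lecture 4]{HT}. The system \eqref{sw} is the Seiberg--Witten system for the conjugate of the canonical spin$^c$ structure. In the conventions of \cite{Mo} the spinor is $2\sqrt r(\alpha,\beta)$ and the perturbation is $F^+_{A_0}-ir\omega$, where $A_0$ is the canonical connection on $K^{-1}$. The invariant of this spin$^c$ structure is $\pm1$, so there is a solution for every metric and every perturbation.

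The second ingredient serves to close up a filling, as it does in \cite{Z}.

\begin{thm}\label{close}
\leavevmode
\begin{enumerate}[\rm(a)]
\item {\rm(Eliashberg \cite{E}, Weinstein \cite{We})} Attach a $2$-handle to a strong convex filling along a Legendrian knot, with framing one less than the contact framing. Then the symplectic form extends over the handle, and the result is a strong convex filling of its boundary.
\item {\rm(Etnyre, Honda \cite[Theorem 1.3]{EH})} Every closed connected contact $3$-manifold has a connected strong concave filling.
\end{enumerate}
\end{thm}

The simplification comes from asking for less than a holomorphic curve. We only construct an \emph{integral current} with complex tangent planes, and $L^2$ estimates suffice for that. After stretching the neck, one averaging inequality gives a slice of this current which has bounded length and is almost tangent to $R$. The limit is then taken among $1$-dimensional cycles, so that genus, transversality and degeneracy of orbits play no role.

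Several ideas are borrowed. Intersecting the canonical class with a stretched hypersurface, and using monotonicity in the exact case, are due to Chen. The integrations by parts in Lemma~\ref{est} are the usual ones from \cite{Wi,T94,D}. Lemma~\ref{integral} is a variant of the compactness theorem of Parise, Pigati and Stern for the Yang--Mills--Higgs energy \cite[Theorem 1.2(i)]{PPS}. We give a full proof, following their strategy of passing to a singular unit section; its last step is a known argument for circle-valued maps \cite{ABO,DI}. Shibata \cite{Sh} recently used Taubes' estimates to bound the same energy on Seiberg--Witten solutions, with applications to symplectic capacities. Holomorphic currents have been used before to avoid genus bounds in Reeb dynamics, for instance in \cite{CGH}. What we add is the direct passage from the $L^2$ estimates to a holomorphic cycle, and the slicing argument that replaces Chen's analysis of annuli.

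Section~\ref{lens} contains the example on multiplicities and is not needed later. Section~\ref{cycles} recalls the facts on currents that we use and proves the compactness lemma. We construct holomorphic cycles in Section~\ref{holo} and slice them in Section~\ref{slice}. The main theorems follow in Section~\ref{final}.

\section{Multiple orbits on a lens space}\label{lens}

Let $M$ be the quotient of $S^3\subset\C^2$ by the fifth roots of unity, acting as scalars. The standard contact form $\lambda_{\rm st}$ descends to a connection form on the circle bundle $\pi\colon M\to\C P^1$ of Euler number $-5$. The associated disc bundle is a strong convex filling. The class $e$ of a fibre, oriented by the Reeb flow, generates $H_1(M;\Z)=\Z_5$. Since $\xi_+\cong\pi^*T\C P^1$, the class $-c_1(\xi_+)$ is dual to $-2e=3e\neq0$.

The Reeb flow of $\lambda=\lambda_{\rm st}/(|z_1|^2+\sqrt2\,|z_2|^2)$ rotates the two coordinates with frequency ratio $\sqrt2$. Its only closed orbits are the fibres $\{z_1=0\}$ and $\{z_2=0\}$, both in the class $e$. A link with all multiplicities equal to one therefore represents $e$ or $2e$, but not $3e$.

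\section{Integral cycles from connections}\label{cycles}

On a closed oriented Riemannian $4$-manifold we regard a form $\Theta$ as the current $\zeta\mapsto\int\Theta\wedge\zeta$, so that $d$ agrees with the boundary operator up to sign. Mass is denoted by $\M$. An \emph{integral cycle} is an integral current without boundary; such cycles compute integral homology \cite[4.4.1]{F}. Given $(X,\omega,J)$, we call an integral $2$-cycle $T$ \emph{$J$-holomorphic} if almost all its oriented tangent planes are complex lines. In that case the mass of $T$ in any region is the integral of $\omega$ over that part of $T$, and $T$ minimises mass in its homology class.

We use the following standard facts about currents in closed manifolds.

\begin{enumerate}[(G1)]
\item An integer rectifiable current of finite mass whose boundary has finite mass is integral, and so is its boundary \cite[4.2.16]{F}.
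\item A sequence of integral cycles of bounded mass in a fixed integral homology class has a subsequence converging weakly to an integral cycle in that class \cite[4.2.17, 4.4.4]{F}.
\item Let $T$ be an integral $2$-cycle and $s$ a Lipschitz function. For almost every $t$ the slice $\Gamma_t=\partial(T\res\{s<t\})$ is an integral $1$-cycle in $\{s=t\}$. Its direction is obtained by turning the gradient of $s$ along $T$ through a positive right angle, and $\int\M(\Gamma_t)\,dt\leq\sup|ds|\cdot\M(T)$ \cite[\S28]{Si}.
\item An integral $1$-cycle is a countable sum of closed Lipschitz curves whose lengths add up to its mass. In particular these curves are almost everywhere positively tangent to the cycle \cite[4.2.25]{F}.
\item If $x$ lies in the support of a mass-minimising integral $2$-cycle, then the mass in the ball $B_\rho(x)$ is at least $c\rho^2$ for $\rho\leq\rho_0$. The constants $c,\rho_0>0$ depend only on bounds for the geometry near $x$ \cite[\S17]{Si}.
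\end{enumerate}

\begin{lem}\label{integral}
Let $L$ be a Hermitian line bundle over a closed oriented Riemannian $4$-manifold. Let $\nabla_n$ be unitary connections with curvatures $F_n$, and let $v_n$ be smooth sections with $|v_n|\leq1$. Suppose that
\[
\sup_n\|F_n\|_{L^1}<\infty,\qquad
\|\nabla_nv_n\|_{L^1}\to0,\qquad
|v_n|\to1\ \text{in measure}.
\]
Then a subsequence of $\frac{i}{2\pi}F_n$ converges weakly to an integral $2$-cycle Poincar\'e dual to the integral class $c_1(L)$.
\end{lem}

\begin{proof}
Fix a unitary connection $\nabla$ with curvature $F$ and write $\nabla_n=\nabla-ib_n$, so that $iF_n=iF+db_n$. The hypotheses are gauge invariant. We may therefore assume that $d^*b_n=0$ and that the harmonic parts of the $b_n$ are bounded. The remaining part of $b_n$ is $d^*G(iF_n-iF)$, where $G$ is the Green operator. The operator $d^*G$ is compact on $L^1$, since its kernel is smooth off the diagonal and of size $O(\operatorname{dist}^{-3})$. Passing to a subsequence, we get $b_n\to b$ in $L^1$.

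Now $\nabla v_n=\nabla_nv_n+ib_nv_n$ is bounded in $L^1$. By Rellich's theorem a further subsequence of $v_n$ converges almost everywhere to a section $v$. It satisfies $|v|=1$ and $\nabla v=ibv$. The forms $\frac i{2\pi}F_n$ converge weakly to the current $T=\frac1{2\pi}(iF+db)$, which has finite mass.

Choose a smooth section $\sigma$ of $L$ transverse to the zero section. Its oriented zero set $Z$ is dual to $c_1(L)$. The unit section $u=\sigma/|\sigma|$ is of class $W^{1,1}$. If we write $\nabla u=ib_\sigma u$, the Poincar\'e--Lelong formula reads $iF+db_\sigma=2\pi Z$. Hence $f=v/u$ is a circle-valued function of class $W^{1,1}$, and $\psi=b-b_\sigma$ satisfies
\begin{equation}\label{psi}
df=i\psi f,\qquad d\psi=2\pi(T-Z).
\end{equation}

We cut the circle in order to take an argument of $f$, using basic properties of functions of bounded variation \cite[Chapter 3]{AFP}. By the coarea formula there is a $t\in(-1,1)$ for which $A=\{\re f>t\}$ has finite perimeter. Let $\ell_+$ and $\ell_-$ be smooth real functions on $\C$ which are branches of the argument on the closed arcs $S^1\cap\{\re\geq t\}$ and $S^1\cap\{\re\leq t\}$, respectively. The product rule for $\phi=\mathbf 1_A\,\ell_+(f)+(1-\mathbf 1_A)\,\ell_-(f)$ gives
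\[
d\phi=\psi+2\pi Y,\qquad
Y=\tfrac1{2\pi}\big(\ell_+(f)-\ell_-(f)\big)\,d\mathbf 1_A .
\]
Here $f$ stands for its approximate limit, which exists $\mathcal H^3$-almost everywhere. On the reduced boundary of $A$, both $A$ and its complement have density $\frac12$, so this limit has real part $t$. It thus lies on both arcs, and the coefficient of $d\mathbf 1_A$ in $Y$ is a bounded integer-valued function. So $Y$ is an integer rectifiable $3$-current of finite mass.

Applying $d$ and using \eqref{psi}, we find $T-Z=\pm\partial Y$. By (G1), $T$ is an integral cycle, and it is homologous to $Z$ over $\Z$.
\end{proof}

\section{A holomorphic cycle in the canonical class}\label{holo}

The next statement is a weak form of the theorem of \cite{T96}. It is all that we need.

\begin{prop}\label{cycle}
Let $(X,\omega)$ be a closed connected symplectic $4$-manifold with $\bp(X)>1$. For every compatible $J$ there is a $J$-holomorphic integral cycle, possibly zero, which is Poincar\'e dual to $c_1(K)$.
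\end{prop}

In this section $J$ is fixed and $\|\cdot\|$ is the $L^2$ norm. The letter $C$ denotes constants which depend on $(X,\omega,J)$ but not on $r$ or on the solution.

\begin{lem}\label{est}
For large $r$, every solution of \eqref{sw} satisfies
\begin{gather*}
\|\nabla\alpha\|\leq C,\qquad
\big\|1-|\alpha|^2\big\|\leq Cr^{-1/2},\qquad
\|F\|\leq Cr^{1/2},\\
\|\db\alpha\|\leq Cr^{-1/4},\qquad
\|F^{0,2}\|\leq Cr^{1/4}.
\end{gather*}
\end{lem}

\begin{proof}
The following three formulae hold for arbitrary $(\nabla,\alpha,\beta)$:
\begin{align}
\int i\Lambda F\,|\alpha|^2&=\|\nabla\alpha\|^2-2\|\db\alpha\|^2,\label{w1}\\
\int i\Lambda F\,|\beta|^2&\leq2\|\db^*\beta\|^2+C\|\beta\|^2,\label{w2}\\
|\db\db\alpha-F^{0,2}\alpha|&\leq C|\nabla\alpha|.\label{w3}
\end{align}
The first is Stokes' theorem for $i\bar\alpha\nabla\alpha\wedge\omega$. The second is the Lichnerowicz formula for the Dirac operator $\sqrt2(\db+\db^*)$ and the spinor $(0,\beta)$, with the gradient term dropped. The difference in the third is the Nijenhuis tensor applied to $\partial\alpha$.

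For a solution we have $\|\db\alpha\|^2=-\langle\db\alpha,\db^*\beta\rangle=-\langle\db\db\alpha,\beta\rangle$. So \eqref{w3} and the second equation in \eqref{sw} give
\begin{equation}\label{a}
\|\db\alpha\|^2+r\|\bar\alpha\beta\|^2\leq C\|\nabla\alpha\|\,\|\beta\|.
\end{equation}
Put $h=1-|\alpha|^2+|\beta|^2$. The integral of $i\Lambda F$ is the constant $2\pi\,c_1(K)\cdot[\omega]$. Hence \eqref{w1} and \eqref{w2} yield
\[
r\|h\|^2=\int i\Lambda F\cdot h\leq C-\|\nabla\alpha\|^2+4\|\db\alpha\|^2+C\|\beta\|^2 .
\]
Add four times \eqref{a} and set $Q=h^2+4|\alpha|^2|\beta|^2$. This gives
\[
\|\nabla\alpha\|^2+r\int Q\leq C\big(1+\|\beta\|^2+\|\nabla\alpha\|\,\|\beta\|\big).
\]
Expanding the square shows that $Q\geq(1-|\alpha|^2)^2+2|\beta|^2$. For large $r$ the last two terms on the right can therefore be absorbed, and
\[
\|\nabla\alpha\|^2+r\int Q\leq C .
\]
This proves the first two estimates, as well as $\|\beta\|\leq Cr^{-1/2}$. The last two then follow from \eqref{a}. Finally $|F^+|^2=\frac12r^2Q$ by \eqref{sw}, and $\|F^+\|^2-\|F^-\|^2=4\pi^2c_1(K)^2$ is a constant. So $\|F\|^2\leq Cr$.
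\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{cycle}]
Take solutions from Theorem~\ref{swthm} with $r\to\infty$. By Lemma~\ref{est} the set $U=\{|\alpha|^2\leq\frac12\}$ has volume at most $C/r$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{core}
\int_U|\nabla\alpha|\to0,\qquad
\int_U|F|\leq C,\qquad
\int_U|F^{0,2}|\to0 .
\end{equation}

We modify the connection so that it is flat outside $U$. Fix a smooth non-increasing function $\chi$ which equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. Below, $\chi$ and $\chi'$ are evaluated at $|\alpha|^2$. Where $\alpha\neq0$, put $u=\alpha/|\alpha|$ and $\vartheta=\im(\nabla\alpha/\alpha)$. Then $\nabla u=i\vartheta u$ and $i\,d\vartheta=F$. The connection and the section
\[
\widetilde\nabla=\nabla-i(1-\chi)\vartheta,\qquad v=(1-\chi)u
\]
extend smoothly to all of $X$. Since $d|\alpha|^2\wedge\vartheta=i\nabla\alpha\wedge\overline{\nabla\alpha}$, we obtain
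\begin{equation}\label{tilde}
i\widetilde F=\chi\,iF-\chi'\,i\nabla\alpha\wedge\overline{\nabla\alpha},\qquad
\widetilde\nabla v=\big(-\chi'\,d|\alpha|^2+i\chi(1-\chi)\vartheta\big)u .
\end{equation}
Both expressions vanish outside $U$, where $|v|=1$. On $U$ we have $|\widetilde F|\leq|F|+C|\nabla\alpha|^2$ and $|\widetilde\nabla v|\leq C|\nabla\alpha|$. By \eqref{core}, Lemma~\ref{integral} applies. So a subsequence of $\frac i{2\pi}\widetilde F$ converges to an integral cycle $T$ dual to $c_1(K)$.

It remains to find the tangent planes of $T$. On $U$ we have $h>0$, and $\chi'\leq0$ everywhere. Thus \eqref{tilde} gives
\begin{gather*}
|\widetilde F^{0,2}|\leq\chi|F^{0,2}|+C|\db\alpha|\,|\nabla\alpha|,\\
i\Lambda\widetilde F=\chi\,rh-\chi'\big(|\partial\alpha|^2-|\db\alpha|^2\big)\geq-C|\db\alpha|^2 .
\end{gather*}
Both right-hand sides tend to $0$ in $L^1$, by \eqref{core} and Lemma~\ref{est}. The first line shows that $T$ annihilates all forms of type $(2,0)$ and $(0,2)$. So almost every tangent plane of $T$ is $J$-invariant. The second line shows that $T(\varphi\omega)\geq0$ for all smooth functions $\varphi\geq0$. So almost every tangent plane carries its complex orientation.
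\end{proof}

\section{Slicing the cycle}\label{slice}

\begin{prop}\label{orbits}
Let $(X,\omega)$ be a closed connected symplectic $4$-manifold with $\bp(X)>1$, and let $V\subset X$ be a compact domain with boundary $M$. Suppose that $V$ has an outer collar
\[
\big([0,3]\times M,\ d(e^s\lambda)\big)\subset(X,\omega),\qquad \{0\}\times M=\partial V,
\]
with $\lambda\in\pc(\xi_+)$. Then $-c_1(\xi_+)$ is Poincar\'e dual to a cycle $\Gamma$ which is either zero or a $\lambda$-Reeb link. If $\omega|_V$ is exact and $c_1(V,\omega)\neq0$, then $\Gamma$ can be taken non-zero.
\end{prop}

\begin{proof}
Write $V_t=V\cup([0,t]\times M)$. Fix a complex structure $j$ on $\xi_+$ compatible with $d\lambda$. Let $g_\xi=d\lambda(\cdot,j\cdot)$, extended by zero in the direction of $R$. For $k\in\N$ choose a compatible $J_k$ on $X$ which is independent of $k$ on $V_1$, and which satisfies
\[
J_k|_{\xi_+}=j,\qquad J_k\partial_s=kR\qquad\text{on }[2,3]\times M .
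\]
This is possible because the compatible complex structures at a point form a contractible space. On $[2,3]\times M$ we then have $\lambda\circ J_k=k\,ds$, and the metric is
\[
g_k=e^s\big(k\,ds^2+k^{-1}\lambda^2+g_\xi\big).
\]
Proposition~\ref{cycle} gives $J_k$-holomorphic cycles $T_k$ dual to $c_1(K)$. Their $g_k$-mass is the number $a=c_1(K)\cdot[\omega]$, which does not depend on $k$.

Consider the slices $\Gamma_{k,t}=\partial(T_k\res V_t)$ for $t\in[2,3]$, regarded as cycles in $M$. The relative cycle $T_k\res V_t$ is dual to $c_1(K)|_{V_t}$. By \eqref{restr}, its boundary is dual to $-c_1(\xi_+)$. Moreover $\lambda$ is non-negative along $\Gamma_{k,t}$. Indeed, if $w$ is the gradient of $s$ along $T_k$, then the slice points in the direction $J_kw$, and $\lambda(J_kw)=k\,ds(w)\geq0$.

Equip $M$ with the metrics
\[
m_k=\lambda^2+k\,g_\xi .
\]
On $[2,3]\times M$ we have $|ds|_{g_k}\leq k^{-1/2}$, and $g_k\geq k^{-1}m_k$ on each level $\{t\}\times M$. Apply (G3) to $s$, extended by the constants $2$ and $3$ on the two sides of this region. The factors $k^{\pm1/2}$ cancel, and we get
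\[
\int_2^3\M_{m_k}(\Gamma_{k,t})\,dt\leq a .
\]
So we can choose $t_k\in[2,3]$ such that $\Gamma_k=\Gamma_{k,t_k}$ has the properties above and $\M_{m_k}(\Gamma_k)\leq a$.

Since $m_k\geq m_1$, (G2) gives a subsequence of $\Gamma_k$ converging to an integral cycle $\Gamma$ dual to $-c_1(\xi_+)$. If $\eta$ is a $1$-form with $\eta(R)=0$, then
\[
|\Gamma_k(\eta)|\leq a\,k^{-1/2}\sup|\eta|_{m_1},
\]
and so $\Gamma(\eta)=0$. Also $\Gamma(\varphi\lambda)\geq0$ for all smooth functions $\varphi\geq0$. Hence the oriented $m_1$-unit tangent vector of $\Gamma$ equals $R$ almost everywhere. The closed curves given by (G4), parametrised by arc length, thus solve $\dot\gamma=R(\gamma)$ and are closed Reeb orbits. There are finitely many of them, because periods are bounded away from zero and the total length is finite. This proves the first assertion.

Now let $\omega|_V$ be exact and $c_1(V,\omega)\neq0$. The support of $T_k$ meets $V$, since otherwise the dual class $c_1(K)$ would restrict to zero on $V$. The metric on $V_1$ does not depend on $k$. By (G5), the mass of $T_k$ in $V_1$ is therefore at least some $c>0$ independent of $k$. As $V_3$ deformation retracts onto $V$, we can write $\omega=d\mu$ on $V_3$. Let $\mu_t$ be the restriction of $\mu$ to $\{t\}\times M$. Then
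\[
c\leq\M_{g_k}(T_k\res V_{t_k})=(T_k\res V_{t_k})(d\mu)=\Gamma_k(\mu_{t_k}).
\]
Along a subsequence $t_k$ converges to some $t$, and $\mu_{t_k}\to\mu_t$ uniformly. The $\Gamma_k$ have bounded $m_1$-mass, so $\Gamma(\mu_t)\geq c$. In particular $\Gamma\neq0$.
\end{proof}

\section{Closing up the filling and proof of the main theorems}\label{final}

It remains to place the given contact form in a closed manifold. Raising $\bp$ by Legendrian surgery is a familiar device; see \cite{LM} and the end of \cite{Z}.

\begin{proof}[\bf Proof of Theorem \ref{main1} and Theorem \ref{main2}]
Let $(W,\omega)$ be a strong convex filling of $(M,\xi_+)$ with $\omega|_M=d\lambda_0$, and let $\lambda\in\pc(\xi_+)$. Assume first that $W$ is connected. Extend $W$ by the half-cylinder $\big([0,\infty)\times M,d(e^s\lambda_0)\big)$. Multiplying $\lambda$ by a positive constant does not change its oriented orbits, so we may assume that $\lambda=e^f\lambda_0$ with $f>0$. The map $(s,p)\mapsto(s+f(p),p)$ pulls $e^s\lambda_0$ back to $e^s\lambda$. Therefore the domain $V\supset W$ bounded by the graph of $f$ has an outer collar $\big([0,4]\times M,d(e^s\lambda)\big)$. Note that $V$ deformation retracts onto $W$.

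Choose two disjoint Darboux balls in $\{4\}\times M$. In each of them take a Legendrian $(2,5)$ torus knot with Thurston--Bennequin invariant $3$, and attach a handle along it by Theorem~\ref{close}(a). The core of each handle, together with a Seifert surface in the ball, forms a closed surface of self-intersection $3-1=2$. The two surfaces are disjoint.

Next, close every boundary component with a concave filling from Theorem~\ref{close}(b). To glue, scale the concave filling by a large constant and insert the region under a graph in the symplectisation, as above. The result is a closed connected symplectic manifold $X$ which contains $V$ and its collar. The two surfaces show that $\bp(X)\geq2$.

Proposition~\ref{orbits} now gives a cycle $\Gamma$ dual to $-c_1(\xi_+)$ which is zero or a $\lambda$-Reeb link. If $c_1(\xi_+)\neq0$, then $\Gamma$ cannot be zero. If $\omega$ is exact and $c_1(W,\omega)\neq0$, the same holds for $V$, and the proposition provides a non-zero $\Gamma$.

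For disconnected $W$, apply this to each component with non-empty boundary and add the resulting cycles. In Theorem~\ref{main1} the sum is non-zero because its class is. In Theorem~\ref{main2} every component has non-empty boundary, by exactness, and one with non-zero first Chern class contributes a Reeb link.
\end{proof}

\end{document}
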